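\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\e}{\mathrm{e}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\P}{\mathcal{P}}
\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\ubd}{\overline{\dim}_{B}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\card}{card}

\begin{document}

\title[Complete multifractal spectra of conformal IFS]{Complete Hausdorff and packing spectra of conformal iterated function systems}
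\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37C45; Secondary 28A80, 37D35}

\begin{abstract}
We show that the Hausdorff spectrum of an infinite conformal iterated function system is given by the Legendre transform of the free energy at every level, including boundary and infinite levels. This holds for vector-valued continuous potentials under an oscillation condition of optimal order. We then determine the packing spectrum at every finite level. It is the maximum of the Hausdorff spectrum and a box dimension of first-generation points, and it need be neither concave nor continuous. We characterise all pairs of functions that occur as the two spectra, and we treat Birkhoff averages and other quotients of Birkhoff sums. Finally, we replace regular convergence by a tightness condition which, under mild hypotheses, is also necessary for convergence of the spectra.
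\end{abstract}

\maketitle

\section{Introduction and statement of results}

Multifractal analysis sorts the points of a fractal by the asymptotic behaviour of their orbits and asks for the size of the resulting pieces; see \cite{Pes97} for background. We consider a conformal iterated function system (cIFS) $\Phi=(\phi_e:X\to X)_{e\in I}$, where $X\subset\R^D$ and the alphabet $I\subset\N$ may be infinite. The definitions are recalled in Section \ref{sec:prelim}. Let $\pi:I^\N\to X$ be the coding map, $\Lambda:=\pi(I^\N)$ the limit set, $\sigma$ the shift, and $\zeta(\omega):=\log|\phi_{\omega_1}'(\pi\sigma\omega)|$ the geometric potential. For a potential $\psi:I^\N\to\R^d$ with Birkhoff sums $S_k\psi$, and for $\alpha\in[-\infty,\infty]^d$, put
\[
\F_\alpha:=\pi\Bigl\{\omega\in I^\N:\lim_{k\to\infty}\frac{S_k\psi(\omega)}{\log\|\phi_{\omega_1\cdots\omega_k}'\|_X}=\alpha\Bigr\}.
\]
The \emph{Hausdorff spectrum} and the \emph{packing spectrum} are $f(\alpha):=\dim_H\F_\alpha$ and $f_P(\alpha):=\dim_P\F_\alpha$. We give the empty set Hausdorff and packing dimension $-\infty$, so that the spectra also record which levels occur. With $\P$ denoting the topological pressure, the \emph{free energy function} of Jaerisch and Kesseb\"ohmer \cite{JK11} and its Legendre transform are
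\begin{gather*}
t(\beta):=\inf\{s\in\R:\P(s\zeta+\langle\beta,\psi\rangle)\le0\},\\
L(\alpha):=-t^*(-\alpha)=\inf_{\beta\in\R^d}\{t(\beta)+\langle\beta,\alpha\rangle\},\qquad \alpha,\beta\in\R^d.
\end{gather*}

For finite alphabets and H\"older potentials the identity $f=L$ is classical \cite{Pes97,Sch99,BS01}. For infinite alphabets it was studied under regularity assumptions on the pressure in \cite[Section 4.9]{MU03} and, for vector-valued potentials, in \cite{KU07}. For $d=1$ and H\"older $\psi$ these assumptions were removed in \cite[Theorem 1.2]{JK11}. That theorem gives $f\le\max\{L,0\}$ on $\R$, and $f=L$ on the open interval $(\alpha_-,\alpha_+)$ spanned by the slopes of $-t$ on the interior of $\dom t:=\{t<\infty\}$. The extension to graph directed systems in \cite{JKM16} has the same range. Iommi and Jordan \cite{IJ15} proved a variational formula for general quotients of Birkhoff sums over interval maps with countably many full branches. Their potentials are real-valued, H\"older and bounded below, and their levels lie strictly between the extreme values of the quotient. For ordinary Birkhoff averages of one-dimensional maps, variational formulae at all finite levels are due to Fan, Jordan, Liao and Rams \cite{FJLR15} and to Jaerisch and Takahasi \cite{JT21}. All these results on infinite systems concern Hausdorff dimension.

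Our first result removes every restriction on the level. We write $\osc h$ for the diameter of the range of a function $h$.

\begin{defn}\label{def:adm}
A continuous map $\psi:I^\N\to\R^d$ is \emph{admissible} if it is bounded on each cylinder $[e]$, $e\in I$, and $\osc\psi|_{[e]}=o\bigl(-\log\|\phi_e'\|_X\bigr)$ as $e\to\infty$ in $I$.
\end{defn}

All H\"older potentials and all bounded continuous potentials are admissible.

\begin{thm}\label{thm:H}
Let $\Phi$ be a cIFS and let $\psi$ be admissible. Then
\[
f(\alpha)=-t^*(-\alpha)\qquad\text{for every }\alpha\in\R^d.
\]
In particular, $\F_\alpha\neq\emptyset$ if and only if $t^*(-\alpha)<\infty$. If $\alpha$ has an infinite coordinate, then $f(\alpha)=\limsup_{\R^d\ni a\to\alpha}L(a)$. For $d=1$, each of the sets $\F_{+\infty}$ and $\F_{-\infty}$ is either empty or has Hausdorff dimension $\dim_H\Lambda$.
\end{thm}

The theorem becomes false if $o$ is replaced by $O$ in Definition \ref{def:adm}; see Example \ref{ex:sharp}.

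For finite systems the two spectra coincide. Our second main result describes exactly how this breaks down for infinite ones. Choose any points $x_e\in\phi_e(X)$, write $\bar e:=eee\cdots$, and define
\[
b(\alpha):=\lim_{\epsilon\to0}\ubd\Bigl\{x_e:e\in I,\ \Bigl|\frac{\psi(\bar e)}{\zeta(\bar e)}-\alpha\Bigr|\le\epsilon\Bigr\},
\]
where $\ubd$ is the upper box dimension and $\ubd\emptyset:=0$.

\begin{thm}\label{thm:P}
Let $\Phi$ be a cIFS and let $\psi$ be admissible. For every $\alpha\in\R^d$ with $\F_\alpha\ne\emptyset$ we have
\[
f_P(\alpha)=\max\{-t^*(-\alpha),\,b(\alpha)\}.
\]
\end{thm}

The case $\psi=0$ is the formula of Mauldin and Urba\'nski for $\dim_P\Lambda$ \cite{MU96,MU99}. Reeve \cite{Ree12} showed that the two spectra can differ on self-affine carpets, where the cause is non-conformality. We know of no earlier determination of the packing spectrum of a general infinite conformal system. Unlike $f$, it is not determined by the pressure, and it is almost unconstrained.

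\begin{thm}\label{thm:R}
Two functions $\gamma,\Gamma:\R^d\to[0,D]\cup\{-\infty\}$ are the Hausdorff and the packing spectrum of some cIFS in $\R^D$ with some admissible potential if and only if
\begin{enumerate}
\item $\gamma$ is concave and upper semicontinuous, and $\sup\gamma>0$;
\item $\Gamma$ is upper semicontinuous, $\Gamma\ge\gamma$, and $\{\Gamma\ge0\}=\{\gamma\ge0\}$.
\end{enumerate}
The system can be chosen to consist of similarities, and the potential to depend only on the first letter.
\end{thm}

Related realisation problems were solved by Barral \cite{Bar15} for spectra of general measures, and by Hou, Lin and Tian \cite{HLT26} for entropy spectra on shifts of finite type.

We prove Theorems \ref{thm:H} and \ref{thm:P} through a statement on general denominators. Let $S_wg$ denote the restriction of $S_{|w|}g$ to the cylinder $[w]$. A pair of continuous maps $\psi:I^\N\to\R^d$ and $\xi:I^\N\to\R$ is called \emph{tempered} if $\sup\xi<0$ and for each $\epsilon>0$ there is $C_\epsilon$ such that
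\begin{equation}\label{eq:temp}
\osc S_w\psi+\osc S_w\xi\le\epsilon\inf|S_w\xi|+C_\epsilon\qquad\text{for all finite words }w.
\end{equation}
H\"older pairs with $\sup\xi<0$ are tempered. Put $\F^\xi_\alpha:=\pi\{\omega:S_k\psi(\omega)/S_k\xi(\omega)\to\alpha\}$. Let $\M$ be the set of shift-invariant probability measures carried by $F^\N$ for some finite $F\subset I$. For $\mu\in\M$ with entropy $h(\mu)$ we write $\mu(g):=\int g\,d\mu$ and
\[
\chi(\mu):=-\mu(\zeta),\qquad\delta(\mu):=\frac{h(\mu)}{\chi(\mu)},\qquad\alpha(\mu):=\frac{\mu(\psi)}{\mu(\xi)}.
\]
Finally, $N_r(Y)$ is the least number of sets of diameter at most $r$ that cover $Y$.

\begin{thm}\label{thm:Q}
Let $\Phi$ be a cIFS and let $(\psi,\xi)$ be tempered.
\begin{enumerate}
\item For every $\alpha\in[-\infty,\infty]^d$ we have
\[
\dim_H\F^\xi_\alpha=V(\alpha):=\inf_{U}\sup\{\delta(\mu):\mu\in\M,\ \alpha(\mu)\in U\},
\]
where $U$ runs through the neighbourhoods of $\alpha$ and $\sup\emptyset=-\infty$.
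\item Suppose that $\xi/\zeta$ is bounded, $\alpha\in\R^d$ and $\F^\xi_\alpha\neq\emptyset$. With $g:=\psi-\alpha\xi$ we have
\[
\dim_H\F^\xi_\alpha=\inf\{s:\P(s\zeta+\langle\beta,g\rangle)\le0\text{ for some }\beta\in\R^d\}.
\]
\item Under the assumptions of \emph{(2)} we have $\dim_P\F^\xi_\alpha=\max\{V(\alpha),b_\xi(\alpha)\}$, where
\begin{gather*}
b_\xi(\alpha):=\lim_{\epsilon\to0}\limsup_{R\to\infty}\frac1R\log^+N_{\e^{-R}}\{x_e:e\in E(\epsilon,R)\},\\
E(\epsilon,R):=\{e\in I:|g(\bar e)|\le\epsilon(|\xi(\bar e)|+R)\}.
\end{gather*}
\end{enumerate}
\end{thm}

Part (1) extends the formula of \cite{IJ15} to all levels, to vector-valued potentials without a lower bound, and to systems in $\R^D$. Its proof adapts the strategy of \cite{FJLR15,IJ15,JT21}, whose lower bounds rest on concatenating typical words as in Gelfert and Rams \cite{GR09}. The pressure function in (2) is the one used in \cite{BS01,IJ15}. The choice $\xi=-1$ gives the Birkhoff averages of $-\psi$. In that case $b_\xi$ does not depend on $\alpha$, and it equals $\ubd\{x_e:e\in I\}$ if $\psi$ is bounded.

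We do not determine the packing dimension at infinite levels or for unbounded $\xi/\zeta$. For $d=1$, Theorem \ref{thm:H} does give $\dim_P\F_{\pm\infty}$ whenever $\dim_H\Lambda=\dim_P\Lambda$.

\subsection*{Convergence of spectra}
Let $(\Phi^n,\psi^n)$ and $(\Phi,\psi)$ be systems on $X$ with H\"older potentials and alphabets $I_n\subset I$. As in \cite{JK11}, we say that they \emph{converge pointwise} if each $e\in I$ lies in $I_n$ for large $n$, $\phi^n_e\to\phi_e$ in $C^1(X)$, and $\psi^n-\psi\to0$ uniformly on $[e]\cap I_n^\N$. This does not even imply convergence of the dimensions of the limit sets \cite{RU05,RSU09}. For $q=(s,\beta)\in\R\times\R^d$ put
\begin{gather*}
a_n(w,q):=\sup_{[w]\cap I_n^\N}\exp S_{|w|}(s\zeta^n+\langle\beta,\psi^n\rangle),\\
T_k(q):=\lim_{N\to\infty}\limsup_{n\to\infty}\sum_{w\in I_n^k\setminus\{1,\dots,N\}^k}a_n(w,q).
\end{gather*}
Thus $T_k$ measures the weight that escapes to infinity in the alphabet. We write $f_n\to f$ for convergence of the hypographs of the Hausdorff spectra. This means that for each $\alpha\in\R^d$ we have $\limsup_nf_n(\alpha_n)\le f(\alpha)$ for every sequence $\alpha_n\to\alpha$, and $f_n(\alpha_n)\to f(\alpha)$ for some such sequence. It implies locally uniform convergence on $\Int\{f\ge0\}$, and it also covers the boundary levels.

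\begin{thm}\label{thm:C}
Let $(\Phi^n,\psi^n)\to(\Phi,\psi)$ pointwise, and suppose that the set
$Q:=\{(s,\beta):\beta\in\Int\dom t,\ s>t(\beta)\}$ is non-empty.
\begin{enumerate}
\item If for every $q\in Q$ there is $k$ with $T_k(q)=0$, then $f_n\to f$.
\item Suppose that the oscillations of $S_w\zeta^n$ and $S_w\psi^n$ are bounded uniformly in $n$ and $w$. Suppose also that $\P$ vanishes at $s\zeta+\langle\beta,\psi\rangle$ for at least one pair $(s,\beta)$, or that $\lim_N\limsup_n\sup_{e>N}\|(\phi^n_e)'\|_X=0$. Then $f_n\to f$ if and only if $T_1=0$ on $Q$.
\end{enumerate}
\end{thm}

The \emph{regular convergence} assumed in \cite[Theorem 1.8]{JK11} requires, for each $q$ of finite pressure and some $k$, that $a_n(w,q)$ be bounded by a constant multiple of the corresponding weight of the limit system, for all $n$ and all $w\in I_n^k$. These weights are summable, so regular convergence implies the hypothesis of (1). The converse is false; see Example \ref{ex:tight}.

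\subsection*{Examples}
All our examples use the L\"uroth system $\phi_e(x)=r_ex+1/(e+1)$, $e\in\N$, on $[0,1]$, where $r_e:=1/(e(e+1))$. We take $x_e=1/e$.

\begin{example}[\textbf{Levels outside $(\alpha_-,\alpha_+)$}]
For $\psi(\omega)=(-1)^{\omega_1}\omega_1$ we have $\dom t=\{0\}$, so $(\alpha_-,\alpha_+)$ is empty. Theorem \ref{thm:H} gives $f=1$ on $[-\infty,\infty]$. For $\psi(\omega)=-2\log\omega_1$ no finite subsystem attains the level $1$. Here $t(\beta)+\beta\le s$ if and only if $\sum_er_e^s(1+1/e)^{\beta}\le1$. The sum diverges for $s\le1/2$, and for $s>1/2$ it tends to $0$ as $\beta\to-\infty$. Hence $f(1)=1/2$.
\end{example}

\begin{example}[\textbf{A spike in the packing spectrum}]
Let $\psi(\omega)=c(\omega_1)\zeta(\omega)$, where $c(n^2)=1$ for $n>1000$, $c(1000)=13/12$, and $c=0$ otherwise. The levels that occur form the interval $[0,13/12]$. We have $b(1)=\ubd\{n^{-2}:n>1000\}=1/3$, and $b=0$ at all other positive levels. On the other hand, $t(-2)-2\le s$ as soon as $\sum_er_e^{s+2-2c(e)}\le1$. This sum is continuous in $s>1/4$, and at $s=1/3$ it is at most
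\[
2^{-4/3}+\sum_{n>1000}n^{-4/3}+r_{1000}^{1/6}<0.4+0.3+0.1.
\]
Therefore $f(1)<1/3=f_P(1)$, while $f_P=f$ at all other positive levels. The packing spectrum is discontinuous at an interior point of its domain.
\end{example}

\begin{example}[\textbf{Sharpness of admissibility}]\label{ex:sharp}
Let $\psi(\omega)=-2\log\omega_1$ if $\omega_2=\omega_1^2$, and $\psi(\omega)=0$ otherwise. Then $\psi$ is continuous and $\osc\psi|_{[e]}\le-\log r_e$. If $\omega_{k+1}=\omega_k^2$ for all large $k$, then the quotient $S_k\psi/S_k\zeta$ tends to $0$ or $1$, and both cases occur. Otherwise there are infinitely many $k$ with $\omega_{k+1}\ne\omega_k^2$. For such $k$, split $\omega_1\cdots\omega_k$ into maximal runs $a,a^2,\dots,a^{2^m}$. A run contributes $2(2^m-1)\log a$ to $|S_k\psi|$ and at least $2(2^{m+1}-1)\log a$ to $|S_k\zeta|$, so the quotient is at most $1/2$. Thus the levels $0$ and $1$ occur, but no level in $(1/2,1)$ does. Hence $f$ is not a Legendre transform of any function.
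\end{example}

\begin{example}[\textbf{Tight but not regular convergence}]\label{ex:tight}
Let $\Phi^n=\Phi$, $\psi=0$ and $\psi^n=(\log\log n)\mathbf 1_{[n]}$ for $n\ge3$. Then $a_n(n,q)=r_n^s(\log n)^\beta$, so $T_1=0$ on $Q=\{s>1\}$. The convergence is not regular, because the factor $(\log n)^\beta$ is unbounded for $\beta>0$.
\end{example}

Section \ref{sec:prelim} collects the basic estimates. In Section \ref{sec:var} we prove the variational formula, and in Section \ref{sec:conj} we convert it into Theorem \ref{thm:H} by convex duality. Section \ref{sec:pack} treats the packing spectrum and Section \ref{sec:real} the realisation problem. Theorem \ref{thm:C} is proved in Section \ref{sec:reg}.

\section{Preliminaries}\label{sec:prelim}

For a finite word $w=w_1\cdots w_k$ we write $|w|:=k$ and $\phi_w:=\phi_{w_1}\circ\dots\circ\phi_{w_k}$, and $[w]$ is the set of sequences in $I^\N$ that begin with $w$. We use the maximum norm on $\R^d$. A potential $\psi$ is \emph{H\"older} if $\osc\psi|_{[w]}$ is bounded by a fixed sequence decaying exponentially in $|w|\ge1$. The symbols $c$ and $C$ denote positive constants that may change from line to line.

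\begin{defn}
Let $X\subset\R^D$ be compact and connected with $X=\overline{\Int X}$, and let $\card I\ge2$. A family of maps $\phi_e:X\to X$, $e\in I$, is a \emph{cIFS} if the following hold.
\begin{enumerate}
\item[(a)] The sets $\phi_e(\Int X)$ are pairwise disjoint.
\item[(b)] There is an open connected set $W\supset X$ such that each $\phi_e$ extends to a $C^1$ conformal diffeomorphism of $W$ into $W$, and $\sup_e\|\phi_e'\|_X<1$.
\item[(c)] There is $K\ge1$ with $|\phi_w'(x)|\le K|\phi_w'(y)|$ for all words $w$ and all $x,y\in W$.
\end{enumerate}
The coding map is defined by $\{\pi(\omega)\}=\bigcap_k\phi_{\omega_1\cdots\omega_k}(X)$.
\end{defn}

The cone condition imposed in \cite{JK11,MU03} will not be needed. Put
\[
\ell(w):=-\log\|\phi_w'\|_X,\qquad\lambda:=\inf_e\ell(e)>0,\qquad\kappa:=\log K.
\]
The chain rule and (c) give
\begin{equation}\label{eq:ell}
\ell(w)\ge\lambda|w|,\qquad0\le\ell(uv)-\ell(u)-\ell(v)\le\kappa,\qquad0\le|S_w\zeta|-\ell(w)\le\kappa.
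\end{equation}
In particular $\F_\alpha=\F^\zeta_\alpha$. After enlarging $K$ we also have the standard estimate
\begin{equation}\label{eq:lip}
K^{-1}\e^{-\ell(w)}\|x-y\|\le\|\phi_w(x)-\phi_w(y)\|\le K\e^{-\ell(w)}\|x-y\|,\qquad x,y\in X;
\end{equation}
see \cite[Section 2]{MU96} or \cite[Section 4.1]{MU03}. The set $\phi_w(\Int X)$ has volume at least $c\,\e^{-D\ell(w)}$, and by (a) these sets are disjoint for words neither of which is a prefix of the other. Hence
\begin{equation}\label{eq:vol}
\sum_{w\in I^k}\e^{-D\ell(w)}\le C,\qquad\card\{e\in I:\ell(e)\le R\}\le C\e^{DR}.
\end{equation}

Let $g:I^\N\to\R$ be continuous and bounded on each $[e]$. Put $Z_k(g):=\sum_{w\in I^k}\exp\sup S_wg$. These numbers are submultiplicative and satisfy $Z_{k+1}\ge cZ_k$, so they are either all finite or all infinite. The \emph{pressure} is
\[
\P(g):=\lim_k\tfrac1k\log Z_k(g)=\inf_k\tfrac1k\log Z_k(g).
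\]
It satisfies $\P(g+\epsilon\zeta)\le\P(g)-\lambda\epsilon$ for $\epsilon\ge0$. For finite $F\subset I$ let $\P_F(g)\le\P(g)$ be the pressure of $g|_{F^\N}$. By the variational principle \cite[Theorem 9.10]{Wal82}, $\P_F(g)$ is the supremum of $h(\mu)+\mu(g)$ over the invariant measures on $F^\N$. By supermultiplicativity,
\begin{equation}\label{eq:super}
\P_F(g)\ge\frac1k\log\sum_{w\in F^k}\exp\inf S_wg\qquad\text{for all }k.
\end{equation}
Since $\P(D\zeta)\le0$ by \eqref{eq:vol}, we have $0\le\delta(\mu)\le D$ for all $\mu\in\M$.

\begin{lem}\label{lem:adm}
If $\psi$ is admissible, then for each $\epsilon>0$ there is $C_\epsilon$ such that $\osc S_w\psi\le\epsilon\ell(w)+C_\epsilon$ for all $w$. In particular, $(\psi,\zeta)$ is tempered.
\end{lem}

\begin{proof}
Write $v(u):=\osc\psi|_{[u]}$. Choose $B$ so large that $v(e)\le\epsilon\ell(e)+B$ for all $e$, and that the finite sets $F_i:=\{e:\ell(e)\le2^iB/\epsilon\}$, $i\ge1$, are non-empty. The set $\prod_iF_i$ is compact and $\psi$ is continuous on $I^\N$. Hence there is $m$ such that $v(u)\le\epsilon$ for all $u\in F_1\times\dots\times F_m$.

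Let $w=w_1\cdots w_k$. At most $2^{-i}\epsilon\ell(w)/B$ of its letters lie outside $F_i$. So for all but at most $m+\epsilon\ell(w)/B$ indices $j$, the word $w_j\cdots w_{j+m-1}$ is defined and lies in $F_1\times\dots\times F_m$. For these $j$ we have $v(w_j\cdots w_k)\le\epsilon$, and for the others $v(w_j\cdots w_k)\le\epsilon\ell(w_j)+B$. Therefore
\[
\osc S_w\psi\le\sum_{j=1}^kv(w_j\cdots w_k)\le\epsilon k+2\epsilon\ell(w)+mB\le(2+1/\lambda)\epsilon\ell(w)+mB.\qedhere
\]
\end{proof}

\section{The variational formula at an arbitrary level}\label{sec:var}

Throughout this section $(\psi,\xi)$ is tempered, $c_0:=|\sup\xi|$, and $\alpha\in[-\infty,\infty]^d$ is fixed. Let $U_j\subset\R^d$ be the product of the intervals $[\alpha_i-1/j,\alpha_i+1/j]$, $[j,\infty)$ or $(-\infty,-j]$, according as $\alpha_i$ is finite, $+\infty$ or $-\infty$. Each $U_j$ is closed and convex, and $U_{j+1}\subset\Int U_j$. The numbers
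\[
V_j:=\sup\{\delta(\mu):\mu\in\M,\ \alpha(\mu)\in U_j\}
\]
decrease to $V(\alpha)$.

We call a non-empty word $w$ \emph{$j$-good} if $S_w\psi/S_w\xi$ takes all its values in $U_j$. By \eqref{eq:temp},
\begin{equation}\label{eq:prefix}
\text{if }\frac{S_k\psi(\omega)}{S_k\xi(\omega)}\to\alpha,\text{ then every sufficiently long prefix of $\omega$ is $j$-good.}
\end{equation}
To control the prefixes of a good word we use the finite quantity
\[
\Delta_j(w):=\max_{u}\ \sup_{\tau\in[u]}\dist\bigl(S_u\psi(\tau),\,S_u\xi(\tau)\,U_j\bigr),
\]
where $u$ runs through the non-empty prefixes of $w$. By convexity, $xU_j+yU_j=(x+y)U_j$ for $x,y<0$. Hence a concatenation of $j$-good words is $j$-good, and its value of $\Delta_j$ is at most the largest value among its factors.

\begin{lem}\label{lem:few}
If there is a $j$-good word, then $V_j\ge0$, and for all $s>V_j$ we have
\[
\sum_{w\ j\text{-good}}\e^{-s\ell(w)}<\infty.
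\]
\end{lem}

\begin{proof}
Let $A\subset I^k$ be a finite non-empty set of $j$-good words, and let $p$ be a probability vector on $A$ with entropy $H(p)$. Let $\nu$ be the corresponding Bernoulli measure on $A^\N\subset I^\N$, and put $\mu:=\frac1k\sum_{i<k}\nu\circ\sigma^{-i}\in\M$. Then $\alpha(\mu)=\nu(S_k\psi)/\nu(S_k\xi)$ lies in $U_j$, so $V_j\ge0$. Moreover,
\[
H(p)=kh(\mu)\le V_j\,k\chi(\mu)\le V_j\sum_{w\in A}p_w(\ell(w)+\kappa).
\]
Take $p_w=Z^{-1}\e^{-V_j(\ell(w)+\kappa)}$, where $Z$ is the normalising constant. The inequality then reads $\log Z\le0$. Thus the sum of $\e^{-V_j\ell(w)}$ over all $j$-good words of length $k$ is at most $\e^{V_j\kappa}$. The claim follows from $\ell(w)\ge\lambda k$.
\end{proof}

\begin{lem}\label{lem:many}
If $s<V_{j+1}$, then there are $k$ and a finite non-empty set $A\subset I^k$ of $j$-good words such that $\card A\ge\e^{s(\ell(w)+\kappa)}$ for all $w\in A$.
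\end{lem}

\begin{proof}
Choose $\mu\in\M$, carried by $F^\N$, with $\delta(\mu)>s$ and $\alpha(\mu)\in\Int U_j$. Let $\epsilon>0$. Since $\xi$ is bounded on $F^\N$, \eqref{eq:temp} and \eqref{eq:ell} provide $m$ such that $\osc S_ug\le\epsilon m$ for all $u\in F^m$ and $g\in\{\psi,\xi,\zeta\}$. The probability vector $(\mu[u])_{u\in F^m}$ has entropy at least $mh(\mu)$. Draw $n$ words independently according to this vector, let $w$ be their concatenation, and put $k:=nm$. By the weak law of large numbers, for large $n$ the following event has probability at least $1/2$: the word $w$ has probability at most $\e^{-k(h(\mu)-\epsilon)}$, and
\[
|S_wg-k\mu(g)|\le3\epsilon k\quad\text{on }[w]\quad\text{for }g\in\{\psi,\xi,\zeta\}.
\]
Let $A$ be the set of these words. Then $\card A\ge\frac12\e^{k(h(\mu)-\epsilon)}$, and $\ell(w)\le k(\chi(\mu)+3\epsilon)$ for $w\in A$. For small $\epsilon$ and large $n$, the set $A$ has the required properties.
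\end{proof}

\begin{lem}\label{lem:concat}
Let $\omega=v_1v_2\cdots$, where $v_j$ is $j$-good and $\Delta_{j+1}(v_{j+1})\le|v_j|/j$ for all $j$. Then $S_k\psi(\omega)/S_k\xi(\omega)\to\alpha$.
\end{lem}

\begin{proof}
Fix $i$ and put $k_0:=|v_1\cdots v_{i-1}|$. Suppose that $|v_1\cdots v_j|<k\le|v_1\cdots v_{j+1}|$ with $j\ge i$. Since $U_i$ is convex and contains $U_{i+1},U_{i+2},\dots$, there is $a_k\in U_i$ with
\[
\bigl|S_k\psi(\omega)-S_{k_0}\psi(\omega)-\bigl(S_k\xi(\omega)-S_{k_0}\xi(\omega)\bigr)a_k\bigr|\le\Delta_{j+1}(v_{j+1})\le k/j.
\]
As $|S_k\xi|\ge c_0k$, we obtain $S_k\psi(\omega)/S_k\xi(\omega)=(1+o(1))a_k+o(1)$. So every accumulation point of the quotient lies in the closure of $U_i$ in $[-\infty,\infty]^d$. These closures intersect in $\{\alpha\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Q} (1)]
Suppose that $\F^\xi_\alpha\ne\emptyset$. By \eqref{eq:prefix}, for every $k$ this set is covered by the sets $\phi_w(X)$ with $w$ $j$-good and $|w|\ge k$. Lemma \ref{lem:few} and \eqref{eq:lip} give $\dim_H\F^\xi_\alpha\le V_j$ for all $j$. This proves the upper bound.

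For the lower bound let $s<V(\alpha)$. For each $j$ take a set $A_j$ of $j$-good words from Lemma \ref{lem:many}, and put $R_j:=\kappa+\max_{A_j}\ell$. Choose integers
\[
m_j\ge j\max\bigl\{R_{j+1},\ \max_{A_{j+1}}\Delta_{j+1}\bigr\},
\]
and let $\Omega:=A_1^{m_1}\times A_2^{m_2}\times\cdots\subset I^\N$. By Lemma \ref{lem:concat}, $\pi(\Omega)\subset\F^\xi_\alpha$. In particular the level set is non-empty, and we may assume $s>0$.

Let $\nu$ be the product of the uniform measures on the factors of $\Omega$. Call a prefix $v$ of a point of $\Omega$ \emph{complete} if it ends at the end of a factor. By \eqref{eq:ell} and the choice of the sets $A_j$, we have $\nu[v]\le\e^{-s\ell(v)}$ for every complete $v$. Given $r=\e^{-R}$, take for each point of $\Omega$ its shortest complete prefix $v$ with $\ell(v)\ge R$. None of these words is a proper prefix of another. If the last factor of $v$ lies in the group $A_{j+1}^{m_{j+1}}$, then $R>\lambda m_j\ge\lambda jR_{j+1}$, and so
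\[
R\le\ell(v)\le R+R_{j+1}\le\bigl(1+1/(\lambda j)\bigr)R.
\]
Here $j\to\infty$ uniformly as $R\to\infty$. So, given $\epsilon>0$, for small $r$ the sets $\phi_v(\Int X)$ are disjoint, have diameter at most $Cr$, and have volume at least $cr^{D(1+\epsilon)}$. A ball of radius $r$ therefore meets at most $Cr^{-D\epsilon}$ of the sets $\phi_v(X)$, and its measure under $\nu\circ\pi^{-1}$ is at most $Cr^{s-D\epsilon}$. The mass distribution principle gives $\dim_H\pi(\Omega)\ge s-D\epsilon$, which completes the proof.
\end{proof}

\section{Conjugacy and the free energy function}\label{sec:conj}

\begin{lem}\label{lem:t}
Let $\psi$ be admissible and $\xi=\zeta$. Then
\[
t(\beta)=\sup_{\mu\in\M}\{\delta(\mu)-\langle\beta,\alpha(\mu)\rangle\},\qquad\beta\in\R^d.
\]
In particular, $t$ is a closed proper convex function and $0<t(0)\le D$.
\end{lem}

\begin{proof}
Put $g_s:=s\zeta+\langle\beta,\psi\rangle$. For $\mu\in\M$ we have
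\begin{equation}\label{eq:free}
h(\mu)+\mu(g_s)=\chi(\mu)\bigl(\delta(\mu)-\langle\beta,\alpha(\mu)\rangle-s\bigr).
\end{equation}
The left side is at most $\P(g_s)$, so $t(\beta)$ is at least the supremum.

Conversely, let $s<s'<t(\beta)$. Then $\P(g_{s'})>0$, so $Z_k(g_{s'})\to\infty$. By Lemma \ref{lem:adm}, $\osc S_wg_{s'}\le(s'-s)\ell(w)+C$, and hence $\inf S_wg_s\ge\sup S_wg_{s'}-C$ for all $w$. So there are $k$ and a finite set $F$ with $\sum_{w\in F^k}\exp\inf S_wg_s>1$. By \eqref{eq:super} and the variational principle, \eqref{eq:free} is positive for some $\mu\in\M$. Thus the supremum exceeds $s$. The last assertion follows because $\delta\le D$ on $\M$ and $\M$ contains measures of positive entropy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:H}]
Take $\xi=\zeta$. By Lemma \ref{lem:adm} and Theorem \ref{thm:Q} (1), $f=V$ on $[-\infty,\infty]^d$. The set $\M$ is convex, and $h(\mu)$, $\mu(\psi)$ and $\chi(\mu)$ are affine in $\mu$. Hence $\{(\alpha(\mu),\delta(\mu)):\mu\in\M\}$ is convex, and
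\[
V_0(a):=\sup\{\delta(\mu):\mu\in\M,\ \alpha(\mu)=a\},\qquad a\in\R^d,
\]
is a proper concave function. By Lemma \ref{lem:t}, $t(\beta)=\sup_a\{V_0(a)-\langle\beta,a\rangle\}$. The biconjugate of a proper concave function is its upper semicontinuous hull \cite[Theorem 12.2]{Roc70}. So $L$ is the upper semicontinuous hull of $V_0$ on $\R^d$, and this hull is $V$ by definition. For arbitrary $\alpha$ it follows that
\[
\sup_{U_{j+1}}L\le V_j\le\sup_{U_j}L,
\]
which gives the formula at infinite levels.

Applying what we have proved to $\psi=0$ gives $\dim_H\Lambda=t(0)$, and for general $\psi$ Lemma \ref{lem:t} gives $\sup L=t(0)$. If $d=1$ and $\F_{+\infty}\neq\emptyset$, then the concave function $L$ is non-negative on a half-line $[a,\infty)$. It is therefore non-decreasing, and its limit at $+\infty$ is $\sup L=\dim_H\Lambda$. The case $-\infty$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Q} (2)]
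Let $|\xi|\le C_0|\zeta|$. By \eqref{eq:temp}, $g=\psi-\alpha\xi$ is admissible. Denote the right side of the asserted formula by $s_*$. It is the Legendre transform $L$ of the pair $(\Phi,g)$ evaluated at $0$. The preceding proof therefore shows that
\[
s_*=\lim_{\epsilon\to0}\sup\{\delta(\mu):\mu\in\M,\ |\mu(g)|\le\epsilon\chi(\mu)\}.
\]
Since $|\mu(g)|=|\alpha(\mu)-\alpha|\,|\mu(\xi)|\le C_0|\alpha(\mu)-\alpha|\chi(\mu)$, we get $0\le V(\alpha)\le s_*$.

Now choose $\mu_n\in\M$ with $\mu_n(g)/\chi(\mu_n)\to0$ and $\delta(\mu_n)\to s_*$. Let $\epsilon>0$. As $V(\alpha)\ge0$, there is $\nu\in\M$ with $|\nu(g)|\le\epsilon|\nu(\xi)|$. Let $\nu_n\in\M$ be the normalisation of $\mu_n/\chi(\mu_n)+\epsilon\nu/\chi(\nu)$. Then $\delta(\nu_n)\ge\delta(\mu_n)/(1+\epsilon)$. Since $\xi$ has constant sign,
\[
|\alpha(\nu_n)-\alpha|\le\frac{|\mu_n(g)|/\chi(\mu_n)+\epsilon|\nu(g)|/\chi(\nu)}{\epsilon|\nu(\xi)|/\chi(\nu)}\le\epsilon+o(1).
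\]
Letting $n\to\infty$ and then $\epsilon\to0$ gives $V(\alpha)\ge s_*$.
\end{proof}

\section{The packing spectrum}\label{sec:pack}

In this section $(\psi,\xi)$ is tempered, $|\xi|\le C_0|\zeta|$ with $C_0\ge1$, $\alpha\in\R^d$, $\F^\xi_\alpha\ne\emptyset$, and $g=\psi-\alpha\xi$. A word $w$ is then $j$-good if and only if $|S_wg|\le|S_w\xi|/j$ on $[w]$. Recall that $\dim_PY$ is the infimum of $\sup_i\ubd Y_i$ over all countable covers $(Y_i)$ of $Y$ \cite[Chapter 3]{Fal03}.

Fix $\epsilon\in(0,1)$. By \eqref{eq:temp}, for large $R$ both $g$ and $\xi$ oscillate on each $[e]$ by at most $\epsilon(\inf_{[e]}|\xi|+R)$. Hence, for large $R$ and all $e\in I$,
\begin{equation}\label{eq:letter}
|g|\le\epsilon(|\xi|+R)\text{ at one point of }[e]\quad\Longrightarrow\quad|g|\le3\epsilon(|\xi|+R)\text{ on }[e].
\end{equation}

The idea behind the upper bound is that a letter which spans a fixed proportion of the scales down to $\e^{-R}$ cannot be compensated by the letters before it. It must itself have quotient close to $\alpha$.

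\begin{lem}\label{lem:Pup}
We have $\dim_P\F^\xi_\alpha\le\max\{V(\alpha),b_\xi(\alpha)\}$.
\end{lem}

\begin{proof}
Let $s$ exceed the maximum, and let $\theta\in(0,1)$. Choose $\eta\in(0,1)$ such that
\begin{equation}\label{eq:cover}
N_{\e^{-R}}\{x_e:e\in E(\eta,R)\}\le\e^{sR}\qquad\text{for all large }R.
\end{equation}
Then choose $j$ with $V_j<s$ and $12C_0/j\le\eta\theta$. For a non-empty word $u$, let $\Sigma_u$ be the set of $\omega\in[u]$ all of whose prefixes of length at least $|u|$ are $j$-good. By \eqref{eq:prefix}, the countably many sets $\pi(\Sigma_u)$ cover $\F^\xi_\alpha$. It suffices to prove $\ubd\pi(\Sigma_u)\le s(1+\theta)$.

Let $R>\max\{\ell(u),\kappa\}$ be large and let $\omega\in\Sigma_u$. Let $w$ be the longest prefix of $\omega$ with $\ell(w)\le R$, let $e$ be the next letter, and put $\tau:=\sigma^{|w|}\omega$. Both $w$ and $we$ are $j$-good, and $|S_w\xi|\le C_0(R+\kappa)\le2C_0R$. Therefore
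\[
|g(\tau)|\le\frac1j\bigl(|\xi(\tau)|+2|S_w\xi(\omega)|\bigr)\le\frac{4C_0}j\bigl(|\xi(\tau)|+R\bigr).
\]
Put $R_w:=\max\{R-\ell(w),\theta R\}$. By \eqref{eq:letter}, $e\in E(\eta\theta,R)\subset E(\eta,R_w)$. Since $\ell(we)>R$, the point $\pi(\omega)$ lies within $C\e^{-R}$ of $\phi_w(x_e)$.

For fixed $w$, \eqref{eq:cover} and \eqref{eq:lip} show that the points $\phi_w(x_e)$, $e\in E(\eta,R_w)$, can be covered by at most $\e^{sR_w}$ sets of diameter at most $K\e^{-R}$. As $R_w\le(1+\theta)R-\ell(w)$, we obtain
\[
N_{C\e^{-R}}(\pi(\Sigma_u))\le\e^{s(1+\theta)R}\sum_{w\ j\text{-good}}\e^{-s\ell(w)}.
\]
The sum is finite by Lemma \ref{lem:few}.
\end{proof}

For the lower bound we first show that, when $b_\xi(\alpha)>V(\alpha)$, the covering numbers defining $b_\xi(\alpha)$ come from well separated cylinders.

\begin{lem}\label{lem:sep}
Let $V(\alpha)<s<b_\xi(\alpha)$ and $\eta>0$. Then there are arbitrarily large $R$ and finite sets $E\subset I$ with the following properties: $\card E\ge\e^{sR}$, the sets $\phi_e(X)$, $e\in E$, are at mutual distance at least $\e^{-R}$, and $|g|\le\eta(|\xi|+R)$ on $[e]$ for all $e\in E$.
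\end{lem}

\begin{proof}
We may assume that $\eta$ is small. By Theorem \ref{thm:Q} (2) there are $s_0\in(0,s)$ and $\beta$ with $\P(s_0\zeta+\langle\beta,g\rangle)\le0$. Hence
\[
\sum_{e\in I}\exp\bigl(s_0\zeta(\bar e)+\langle\beta,g(\bar e)\rangle\bigr)<\infty.
\]
If $R\ge\kappa$, $e\in E(\eta/3,R)$ and $\ell(e)\le R$, then $|\zeta(\bar e)|\le R+\kappa$ and $|g(\bar e)|\le C_0\eta R$. So for small $\eta$ and large $R$ there are at most $\e^{sR}$ such letters.

Fix $s'\in(s,b_\xi(\alpha))$. For arbitrarily large $R$ we have $N_{\e^{-R}}\{x_e:e\in E(\eta/3,R)\}\ge\e^{s'R}$. After discarding the letters with $\ell(e)\le R$, this covering number is still at least $\frac12\e^{s'R}$. The remaining letters satisfy $\diam\phi_e(X)\le C_1\e^{-R}$, where $C_1:=K\diam X$. Choose among them a maximal set $E$ for which the points $x_e$ are $(2C_1+1)\e^{-R}$-separated. Then $\card E\ge c\,\e^{s'R}\ge\e^{sR}$ for large $R$, and the sets $\phi_e(X)$ are separated as required. The last property follows from \eqref{eq:letter}.
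\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Q} (3)]
In view of Lemma \ref{lem:Pup} and $\dim_P\ge\dim_H$, it remains to prove $\dim_P\F^\xi_\alpha\ge s$ whenever $V(\alpha)<s<b_\xi(\alpha)$. By \eqref{eq:prefix} we can choose a $2j$-good word $w_j$ for each $j$. Put
\[
\theta_j:=\frac1{j(\ell(w_j)+\kappa)},\qquad\eta_j:=\min\Bigl\{\frac1j,\frac{c_0\theta_j}{4j}\Bigr\}.
\]
We choose $R_j$ and $E_j$ inductively from Lemma \ref{lem:sep} with $\eta=\eta_j$, and set $m_j:=\lfloor\theta_jR_j\rfloor$. We take $R_j\ge j$ so large that $m_j\ge\max\{1,j\Delta_{j+1}(w_{j+1})\}$, and that $\ell(v)+\kappa\le R_j/j$ for each of the finitely many words
\begin{equation}\label{eq:v}
v=w_1^{m_1}e_1\cdots w_{j-1}^{m_{j-1}}e_{j-1},\qquad e_i\in E_i.
\end{equation}
Then $m_j\ge\theta_jR_j/2$, so on $[w_j^{m_j}]$ we have
\[
\eta_jR_j\le\frac{c_0m_j}{2j}\le\frac1{2j}\bigl|S_{w_j^{m_j}}\xi\bigr|.
\]
Since $w_j^{m_j}$ is $2j$-good and $|g|\le|\xi|/j+\eta_jR_j$ on $[e]$ for $e\in E_j$, the word $w_j^{m_j}e$ is $j$-good for all $e\in E_j$. Its proper prefixes are prefixes of $w_j^{m_j}$, so $\Delta_j(w_j^{m_j}e)\le\Delta_j(w_j)$. By Lemma \ref{lem:concat}, the compact set
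\[
Y:=\pi\{w_1^{m_1}e_1w_2^{m_2}e_2\cdots:e_j\in E_j\text{ for all }j\}
\]
is contained in $\F^\xi_\alpha$.

Let $O$ be a non-empty relatively open subset of $Y$. For every large $j$ there is a word $v$ as in \eqref{eq:v} such that $O$ contains the images of all sequences of the construction that begin with $v$. In particular $O$ meets $\phi_{vw_j^{m_j}}(\phi_e(X))$ for each $e\in E_j$. Since $\ell(vw_j^{m_j})\le2R_j/j$, \eqref{eq:lip} shows that $O$ contains at least $\e^{sR_j}$ points at mutual distance at least $K^{-1}\e^{-(1+2/j)R_j}$. Hence $\ubd O\ge s$. By Baire's theorem, in any countable cover of $Y$ the closure of some member contains such a set $O$. Thus $\dim_PY\ge s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:P}]
By Theorems \ref{thm:H} and \ref{thm:Q} (3), we only have to check that $b_\zeta=b$. Put $E(\epsilon):=\{e:|g(\bar e)|\le\epsilon|\zeta(\bar e)|\}$. For $\epsilon\le1$ we have
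\[
E(\epsilon^2)\subset E(\epsilon^2,R)\subset E(2\epsilon)\cup\{e:\ell(e)\le\epsilon R\}.
\]
By \eqref{eq:vol} the last set has at most $C\e^{D\epsilon R}$ elements. Letting $R\to\infty$ and then $\epsilon\to0$ gives the claim.
\end{proof}

\section{Systems with prescribed spectra}\label{sec:real}

\begin{proof}[Proof of Theorem \ref{thm:R}]
The conditions are necessary by Theorems \ref{thm:H} and \ref{thm:P}, because $\sup L=t(0)>0$ and $b$ is upper semicontinuous.

Conversely, let $\gamma$ and $\Gamma$ be as stated, and let $J$ be the closed convex set $\{\gamma\ge0\}$. Choose a sequence $(a_j)$ in $J$, with each term repeated infinitely often, such that the triples $(a_j,\gamma(a_j),\Gamma(a_j))$ are dense in the graph of $(\gamma,\Gamma)$ over $J$. The function $\gamma$ is continuous along segments in $J$. Moving $a_j$ slightly towards a point where $\gamma>0$, we find $\alpha_j\in J$ with
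\[
\gamma_j:=\gamma(\alpha_j)>0,\qquad|\alpha_j-a_j|+|\gamma_j-\gamma(a_j)|\le1/j.
\]
Put $\Gamma_j:=\max\{\gamma_j,\Gamma(a_j)\}$. Then $0<\gamma_j\le\Gamma_j\le D$ and $|\Gamma_j-\Gamma(a_j)|\le1/j$. For every $\alpha\in J$ the following hold.
\begin{enumerate}
\item[(i)] Along some subsequence, $(\alpha_j,\gamma_j,\Gamma_j)\to(\alpha,\gamma(\alpha),\Gamma(\alpha))$.
\item[(ii)] Along every subsequence with $\alpha_j\to\alpha$, we have $\limsup\Gamma_j\le\Gamma(\alpha)$.
\end{enumerate}

Let $X:=[0,1]^D$ and
\[
n_j:=2^{j^2},\qquad M_j:=n_j^D,\qquad\rho_j:=2^{-j-Dj^2/\Gamma_j},\qquad r_j:=2^{-Dj(j+1)/\gamma_j}.
\]
Then $r_j\le\rho_j$ and $n_j\rho_j\le2^{-j}$. Moreover,
\begin{equation}\label{eq:M}
M_jr_j^{\gamma_j}=2^{-Dj},\qquad M_j=r_j^{-\gamma_jj/(j+1)},\qquad\rho_j^{-\Gamma_jj/(j+1)}\le M_j\le\rho_j^{-\Gamma_j}.
\end{equation}
The $j$th \emph{cluster} consists of the $M_j$ maps $\phi_e(x)=r_jx+x_e$, where $x_e$ runs through the grid $(2^{-j},0,\dots,0)+\rho_j\{0,\dots,n_j-1\}^D$. Their images have disjoint interiors and lie in $[2^{-j},2^{1-j}]\times[0,2^{-j}]^{D-1}$. So the clusters together form a cIFS. Let $\psi(\omega):=\alpha_j\log r_j$ if $\omega_1$ belongs to the $j$th cluster. Then
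\[
\exp\P(s\zeta+\langle\beta,\psi\rangle)=\sum_jM_jr_j^{s+\langle\beta,\alpha_j\rangle}.
\]

If $s\ge\sup_a\{\gamma(a)-\langle\beta,a\rangle\}$, then by \eqref{eq:M} this sum is at most $\sum_j2^{-Dj}\le1$. So $t(\beta)$ is at most this supremum, and $L\le\gamma$ by biconjugation. If $s>t(\beta)$, then every term of the sum is at most $1$, so $s+\langle\beta,\alpha_j\rangle\ge\gamma_jj/(j+1)$. Hence $L(\alpha_j)\ge\gamma_jj/(j+1)$. By (i) and the upper semicontinuity of $L$ we get $L\ge\gamma$. Thus $f=\gamma$.

It remains to show that $b=\Gamma$ on $J$. The $j$th grid consists of $M_j$ points that are $\rho_j$-separated, so (i) and \eqref{eq:M} give $b(\alpha)\ge\Gamma(\alpha)$. Let $s>\Gamma(\alpha)$. By (ii) there is $\epsilon>0$ such that $\Gamma_j\le s$ for all but finitely many $j$ with $|\alpha_j-\alpha|\le\epsilon$. Consider such a $j$ and let $r\in(0,1)$. If $r<\rho_j$, then the $j$th grid has $M_j\le r^{-s}$ points. If $r\ge\rho_j$, then its covering number $N_r$ is at most
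\[
C\bigl(1+M_j(\rho_j/r)^D\bigr)\le C\bigl(1+M_j(\rho_j/r)^{\Gamma_j}\bigr)\le2Cr^{-s}.
\]
The grids with $2^{-j}\le r$ lie in one ball of radius $Cr$, and there are only $O(\log(1/r))$ others. Hence $b(\alpha)\le s$. Theorem \ref{thm:P} now gives $f_P=\Gamma$.
\end{proof}

\section{Regularity of the spectrum and tightness}\label{sec:reg}

We use two facts from convex analysis. Let $t_n$ and $t$ be closed proper convex functions on $\R^d$. By Wijsman's theorem \cite[Theorem 11.34]{RW98}, the epigraphs of $t_n$ converge to that of $t$ if and only if the same holds for $t_n^*$ and $t^*$. If $\Int\dom t\ne\emptyset$, then by \cite[Theorem 7.17]{RW98} convergence of epigraphs is equivalent to pointwise convergence on a dense subset of $\R^d$, and it implies locally uniform convergence on $\Int\dom t$. Conjugacy was already used in \cite{JK11} to pass from free energies to spectra. Since Theorem \ref{thm:H} holds at every level, we can use it in both directions.

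Assume the setting of Theorem \ref{thm:C}. For $q=(s,\beta)$, let $p(q)$ and $p_n(q)$ be the pressures of $s\zeta+\langle\beta,\psi\rangle$ and $s\zeta^n+\langle\beta,\psi^n\rangle$. Let $p^N(q)$ and $p_n^N(q)$ be the corresponding pressures for the alphabet $F_N:=I\cap\{1,\dots,N\}$. The potentials have bounded distortion, so \eqref{eq:super} gives $p^N\uparrow p$. In particular, $p$ is lower semicontinuous. Pointwise convergence implies that the coding maps, and hence $\zeta^n$ and $\psi^n$, converge uniformly on $F_N^\N$. Therefore $p_n^N(q)\to p^N(q)$ as $n\to\infty$.

\begin{lem}\label{lem:crit}
We have $f_n\to f$ if and only if, for each $q\in Q$, we have $p_n(q)<0$ for all large $n$.
\end{lem}

\begin{proof}
The preceding remarks give $\liminf_np_n\ge p$. Hence the free energy functions satisfy $\liminf_nt_n\ge t$ on $\R^d$, and in particular $t_n\to\infty$ outside $\dom t$. The boundary of the convex set $\dom t$ is nowhere dense. By Theorem \ref{thm:H}, Lemma \ref{lem:t} and the two facts above, $f_n\to f$ is therefore equivalent to $\limsup_nt_n\le t$ on $\Int\dom t$. This is the stated condition.
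\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
(1) Fix $q\in Q$ and $k$ with $T_k(q)=0$. Write $a_n(w)$ for $a_n(w,q)$, let $a(w)$ be the corresponding weight of the limit system, and let $Z^n_k$ and $Z_k$ be the sums of these weights over words of length $k$. For each fixed word $w$, pointwise convergence and bounded distortion of $\Phi$ give $\limsup_na_n(w)\le K^{|s|}a(w)$. Together with $T_k(q)=0$ this shows $\limsup_nZ^n_k<\infty$. By submultiplicativity,
\[
\sum_{w\in I_n^{mk}\setminus F_N^{mk}}a_n(w)\le m\,(Z^n_k)^{m-1}\sum_{w\in I_n^k\setminus F_N^k}a_n(w).
\]
So $T_{mk}(q)=0$, and $\limsup_nZ^n_{mk}\le K^{|s|}Z_{mk}$ for every $m$. Since $p(q)<0$, the right side is smaller than $1$ for large $m$. Hence $p_n(q)<0$ for large $n$, and Lemma \ref{lem:crit} applies.

(2) Sufficiency follows from (1). Suppose that $f_n\to f$, and let $q\in Q$. The uniform distortion bound gives $a_n(uv)\ge c(q)a_n(u)a_n(v)$, where $c(q)\in(0,1]$ is independent of $n$ and bounded away from $0$ for bounded $q$. Fix $N$ and put $T_{n,N}:=\sum_{e\in I_n,\,e>N}a_n(e)$. For large $n$ we have $p_n(q)<0$ by Lemma \ref{lem:crit}, so $\sum_wa_n(w)<\infty$, where the sum is over all words in the alphabet $I_n$.

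Consider the words $e_1u_1\cdots e_mu_m$, where $e_i>N$ and each $u_i$ is a possibly empty word over $F_N$. This decomposition is unique. Also $\sum_{u\in F_N^k}a_n(u)\ge\exp(kp_n^N(q))$ for all $k\ge0$. Summing over these words gives
\[
\sum_{m\ge1}\Bigl(\frac{c(q)^2\,T_{n,N}}{1-\exp p_n^N(q)}\Bigr)^m\le\sum_wa_n(w)<\infty.
\]
So the ratio of this geometric series is smaller than $1$. Letting $n\to\infty$ and then $N\to\infty$, we obtain
\begin{equation}\label{eq:escape}
c(q)^2\,T_1(q)\le1-\e^{p(q)}\qquad\text{for all }q\in Q.
\end{equation}
In particular, $T_1$ is finite on $Q$.

Suppose first that $\lim_N\limsup_n\sup_{e>N}\|(\phi_e^n)'\|_X=0$. For $q=(s,\beta)\in Q$ choose $\epsilon>0$ with $q':=(s-\epsilon,\beta)\in Q$. Then $a_n(e,q)\le\|(\phi^n_e)'\|_X^\epsilon\,a_n(e,q')$ and $T_1(q')<\infty$. Hence $T_1(q)=0$.

Suppose instead that $p(q_0)=0$ for some $q_0$. Then $q_0$ lies in the epigraph of $t$, whose interior is $Q$. Let $q\in Q$ and put $q_\theta:=(1-\theta)q_0+\theta q$. There is $\theta_1>1$ such that $q_\theta\in Q$ for $0<\theta\le\theta_1$. As $\theta\to0$, lower semicontinuity gives $p(q_\theta)\to0$, and so $T_1(q_\theta)\to0$ by \eqref{eq:escape}. For $0<\theta<1$ we have $q=yq_\theta+(1-y)q_{\theta_1}$ with $y=(\theta_1-1)/(\theta_1-\theta)$. H\"older's inequality yields
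\[
T_1(q)\le T_1(q_\theta)^{y}\,T_1(q_{\theta_1})^{1-y}.
\]
Since $y\to1-1/\theta_1>0$ as $\theta\to0$, we conclude that $T_1(q)=0$.
\end{proof}

\end{document}
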